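\documentclass[reqno,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm, vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\TT}{\mathcal T}
\newcommand{\QQ}{\mathcal Q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Oscillatory Yang-Mills heat flows by the maximum principle]{Global oscillatory solutions for the Yang-Mills heat flow by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sire, Wei, Zheng and Zhou used parabolic gluing to construct $SO(4)$-equivariant Yang-Mills heat flows on $\R^4$ whose instanton scale is governed by a prescribed, slowly decaying tail and may tend to zero, tend to infinity, or oscillate. We give a short proof of their theorem. The solution is trapped between two explicit barriers, and its profile and scale are read off from one scalar quantity that obeys a maximum principle. No linear theory around the instanton and no orthogonality condition are needed.
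\end{abstract}

\maketitle

\section{Introduction}

{\bf The Yang-Mills heat flow and its equivariant reduction.} The Yang-Mills heat flow $\partial_tA=-D_A^*F_A$ deforms a connection $A$ so as to decrease the $L^2$ norm of its curvature $F_A$. We consider $SU(2)$ connections on $\R^4=\mathbb H$ of the form $A=\frac12\operatorname{Im}\big(u(r,t)\,x\,d\bar x\big)$, $r=|x|$. For these the flow reduces to
\begin{equation}\label{YM}
u_t=\Delta u+G(u),\qquad \Delta=\partial_r^2+\frac5r\partial_r,\qquad G(u)=6u^2-2r^2u^3;
\end{equation}
see \cite{SST,GS,SWZZ}. We regard $u$ as a radial function on $\R^6$.

{\bf The instantons.} The instantons of \cite{BPST} are the steady states
$$
U_\la(r)=\la^{-2}U\Big(\frac r\la\Big)=\frac{2}{r^2+\la^2},\qquad U(\rho)=\frac2{1+\rho^2},\qquad \la>0.
$$
They satisfy the self-duality equation $u_r/r+u^2=0$. As $\la\to0$ they converge away from the origin to $2/r^2$, which represents a flat connection.

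{\bf Long time behavior.} The four-dimensional flow was studied by Struwe \cite{Struwe}. Finite-time singularities were excluded in the equivariant case in \cite{SST} and on compact manifolds by Waldron \cite{Waldron19}, while bubbling in infinite time does occur \cite{SWZ}. Sire, Wei, Zheng and Zhou \cite{SWZZ} then showed that a slowly decaying tail can drive the scale of an instanton to zero, to infinity, or back and forth between the two.

{\bf Result.} We give a new proof of their main theorem, in the following form.

\begin{theorem}\label{thm}
Let $0<a<1$ and $t_0>0$, and let $\Theta_0$ be a smooth function on $[0,\infty)$ with
\begin{equation}\label{tail}
|\Theta_0(r)|\lesssim r^{-2}(\log r)^{-a}\quad\mbox{for }r\ge2 .
\end{equation}
Let $\Theta=e^{(t-t_0)\Delta}\Theta_0$ be the solution of $\Theta_t=\Delta\Theta$ with $\Theta(\cdot,t_0)=\Theta_0$. Then \eqref{YM} has a smooth solution on $t\ge t_0$ of the form
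\begin{equation}\label{form}
u(r,t)=\la^{-2}(t)U\Big(\frac r{\la(t)}\Big)+\Theta(r,t)+\Psi_*(r,t),\qquad
\|\Psi_*(\cdot,t)\|_{L^\infty}=O\big(t^{-1}(\log t)^{-2a}\big)
\end{equation}
as $t\to\infty$, and its scale satisfies
\begin{equation}\label{law}
\log\la(t)=-\frac32\int_{\sqrt{t_0}}^{\sqrt t}s\,\Theta_0(s)\,ds+C(t_0,t).
\end{equation}
Here $C(t_0,\cdot)$ is smooth and bounded on $[t_0,\infty)$, and $C(t_0,t)=C_\infty+O((\log t)^{-a})$ for a constant $C_\infty$.
\end{theorem}

This contains \cite[Theorem 1.1]{SWZZ}. That theorem assumes $|\Theta_0|\sim r^{-2}(\log r)^{-a}$, has the exponent $-a-\epsilon$ for some $\epsilon\in(0,1)$ in \eqref{form}, and allows the coefficient $-\frac32+O(1/\log t)$ in \eqref{law}.

\begin{remark}
Since $\la=t^{o(1)}$, we have $\|u(\cdot,t)\|_{L^\infty}\sim\la^{-2}(t)$, and the three regimes of \cite{SWZZ} follow. The tail $r^{-2}(\log r)^{-a}$ gives blow-up, and its negative gives blow-down. If $r\Theta_0=\frac d{dr}[(\log r)^{1-a}\cos\log\log r]$ for large $r$, then $\liminf\la=0$ and $\limsup\la=\infty$.
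\end{remark}

\begin{remark}
As in the statement of \cite[Theorem 1.1]{SWZZ}, the initial value $\Psi_*(\cdot,t_0)$ is not prescribed, and we use this freedom. When $a\le\frac12$, the solution that starts exactly from $U_1+\Theta_0$ can violate \eqref{law}; see Remark \ref{necessary}.
\end{remark}

The first law of the type \eqref{law} is due to Gustafson, Nakanishi and Tsai \cite{GNT}, for the $2$-equivariant harmonic map heat flow. For the energy-critical heat equation on $\R^6$, Harada \cite{Harada} constructed oscillating solutions when $\frac12<a<1$. Jeong and Kim \cite{JK} classified the dynamics of both equations in the energy class. The proof in \cite{SWZZ} follows the inner-outer gluing method of \cite{CDM,DDW}. It couples an inner problem, an outer problem and an orthogonality condition, and it relies on the linear theory of \cite{SWZ}.

In our proof these problems are uncoupled. We first solve the equation
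\begin{equation}\label{outer}
S_t=\Delta S-N(S),\qquad N(S)=6S^2+2r^2S^3,
\end{equation}
which says that $2/r^2+S$ solves \eqref{YM} for $r>0$, and which does not involve $\la$. We then let $u$ evolve from $U_1+S$. It stays between two barriers $U_{\mu(t)}+S$, and this already gives the required accuracy for $r\ge t^{1/3}$. For $r\le t^{1/3}$ we use
\begin{equation}\label{H}
H=u+\frac{u_r}{ru},
\end{equation}
which vanishes on every instanton. The maximum principle shows that $H$ is close to $2S(0,t)$. The profile of $u$ and the law for $\la$ both follow from this.

Several ingredients have precedents. Comparison with solitons of varying scale is classical for equivariant flows; see \cite{CDY,SST,GS} and, recently, \cite{Tribe}. The function $r^2uH$ is a multiple of the half of the curvature that vanishes on instantons, and the evolution of that half is central in Waldron's work \cite{Waldron16}. Estimating a first-order quantity that vanishes on solitons, and recovering the solution from it by an ODE, is the strategy of \cite{GNT}. A nonlinear outer solution was used, within a gluing construction, by Hisa, Takahashi and Zhanpeisov \cite{HTZ}. Our choice of initial value for $S$ is a device of Lyapunov-Perron type. What makes the argument short is the division by $u$ in \eqref{H}, which removes the linear potential from the curvature equation.

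Section \ref{identities} contains the algebra. In Section \ref{scaling} we compute $\int S(0,t)\,dt$, and in Section \ref{outersec} we construct $S$. Section \ref{innersec} attaches the instanton, and Section \ref{final} completes the proof.

\section{The basic identities and the linear estimates}\label{identities}

All functions are radial on $\R^6$. For a smooth radial function $f$, the quotient $f_r/r$ is smooth and equals $f_{rr}$ at $r=0$.

\begin{lemma}
Let $S$ solve \eqref{outer}, let $\mu=\mu(t)>0$, and put $w=U_\mu+S$. Then
\begin{equation}\label{id-barrier}
w_t-\Delta w-G(w)=-\mu^2U_\mu^2\Big(\frac{\dot\mu}\mu+6S+3(r^2+\mu^2)S^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_tU_\mu=-\mu\dot\mu U_\mu^2$ and $\Delta U_\mu=-G(U_\mu)$. Since $2-r^2U_\mu=\mu^2U_\mu$,
$$
G(U_\mu+S)-G(U_\mu)+N(S)=6(2-r^2U_\mu)(U_\mu S+S^2)=6\mu^2U_\mu^2\Big(S+\frac{r^2+\mu^2}2S^2\Big).\qedhere
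$$
\end{proof}

\begin{lemma}
Let $u$ be a smooth positive solution of \eqref{YM}, and define $H$ by \eqref{H}. Then
\begin{align}
(\log u)_t&=rH_r+(6+r^2H-3r^2u)H,\label{id-log}\\
H_t&=H_{rr}+\big(7+2r^2H-2r^2u\big)\frac{H_r}r+2(1-r^2u)H^2.\label{id-H}
\end{align}
Moreover, if $\nu>0$ and $\sigma\in\R$ do not depend on $r$, and $\phi=u-U_\nu-\sigma$, then
\begin{equation}\label{id-ode}
u\,(H-2\sigma)=\frac{\phi_r}r+(u+U_\nu-\sigma)\phi-\sigma^2 .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $u_r=ru(H-u)$ gives $u_{rr}/u=H-u+rH_r+r^2(H-u)(H-2u)$. Inserting both formulas in \eqref{YM} yields \eqref{id-log}. Next, $H_t=u(\log u)_t+r^{-1}(\log u)_{tr}$, and \eqref{id-log} gives
$$
r^{-1}(\log u)_{tr}=H_{rr}+\big(7+2r^2H-3r^2u\big)\frac{H_r}r+\big(2H-6u-3r^2u(H-u)\big)H .
$$
Adding $u$ times \eqref{id-log} proves \eqref{id-H}. Finally, $\partial_rU_\nu=-rU_\nu^2$, so $u(H-2\sigma)=\phi_r/r+(u-\sigma)^2-U_\nu^2-\sigma^2$. This is \eqref{id-ode}.
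\end{proof}

Besides the maximum principle and the heat semigroup, we use only local parabolic regularity \cite[Chapters III and IV]{LSU}, in two forms. First, if $y$ is continuous and $y_t-\Delta y=g$ in the sense of distributions in $P=B_\rho(x)\times(t-\rho^2,t]$, then
\begin{equation}\label{gradient}
\rho\,|\nabla y(x,t)|\lesssim\sup_P|y|+\rho^2\sup_P|g| .
\end{equation}
Second, bounded solutions of \eqref{YM} or \eqref{outer} are smooth, up to the initial time if the initial value is smooth. Their derivatives are bounded in the interior of a fixed cylinder in terms of their supremum on it.

\section{The global scaling law}\label{scaling}

We will see that $\log\la$ behaves like $-6\int S(0,t)\,dt$, so we begin with this integral. For $t\ge4$ set
$$
\omega_b(r,t)=(r^2+t)^{-1}\big(\log(r^2+t)\big)^{-b}.
$$
Then $r^2\omega_a\le1$, and
\begin{equation}\label{weights}
\omega_a^2=\frac{\omega_{2a}}{r^2+t},\qquad \int_t^\infty\omega_a^2(r,s)\,ds\le\omega_{2a}(r,t).
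\end{equation}
In particular $|S|\lesssim\omega_a$ implies $|N(S)|\lesssim\omega_a^2$.

\begin{proposition}\label{prop-law}
Let $\tau\ge4$, and let $S$ be continuous for $t\ge\tau$ and solve \eqref{outer} for $t>\tau$, with $|S|\lesssim\omega_a$. Put
\begin{equation}\label{Sstar}
S_*(r)=S(r,\tau)-\int_\tau^\infty N(S)(r,s)\,ds .
\end{equation}
Then, as $t\to\infty$,
$$
\int_\tau^tS(0,s)\,ds=\frac14\int_0^{\sqrt t}rS_*(r)\,dr+O\big((\log t)^{-a}\big).
$$
\end{proposition}

\begin{proof}
Integrating $(r^5f_r)_r=r^5\Delta f$ twice gives $f(0)-f(R)=-\frac14\int_0^R(r-r^5R^{-4})\Delta f\,dr$. Take $f=S(\cdot,s)$ and $R=\sqrt t$, use \eqref{outer}, and integrate over $s\in(\tau,t)$. This yields
$$
\int_\tau^tS(0,s)\,ds=\int_\tau^tS(\sqrt t,s)\,ds+\frac14\int_0^{\sqrt t}\Big(r-\frac{r^5}{t^2}\Big)\Big(S_*(r)-S(r,t)+\int_t^\infty N(S)\,ds\Big)dr .
$$
The functions $S(\sqrt t,s)$, $S(r,t)$ and $\int_t^\infty N(S)\,ds$ are all $O(t^{-1}(\log t)^{-a})$, so they contribute $O((\log t)^{-a})$. The same bound holds for $t^{-2}\int_0^{\sqrt t}r^5S_*\,dr$, because $|S_*|\lesssim\omega_a(\cdot,\tau)$.
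\end{proof}

\section{The outer problem}\label{outersec}

Proposition \ref{prop-law} shows that we should prescribe $S_*$ rather than the initial value of $S$. Let $\chi$ be a smooth cut-off with $0\le\chi\le1$, $\chi=0$ for $r\le\sqrt\tau$ and $\chi=1$ for $r\ge2\sqrt\tau$. By \eqref{tail}, $|\chi\Theta_0|\le K\omega_a(\cdot,\tau)$ with $K$ independent of $\tau\ge4$.

\begin{proposition}\label{prop-outer}
For $\tau$ large there is a function $S$, continuous for $t\ge\tau$ and solving \eqref{outer} for $t>\tau$, such that
$$
S_*=\chi\Theta_0,\qquad |S|\le2K\omega_a,\qquad \big|S-e^{(t-\tau)\Delta}(\chi\Theta_0)\big|\lesssim\omega_{2a}.
$$
\end{proposition}

\begin{proof}
Let $b\in\{a,2a\}$ and write $\omega_b=g(z)$ with $z=r^2+t$. Since $g''>0$ and $r^2\le z$,
$$
(\partial_t-\Delta)\omega_b=-11g'-4r^2g''\ge-11g'-4zg''=(3+o(1))\frac gz\quad\mbox{as }z\to\infty .
$$
Thus $(\partial_t-\Delta)\omega_b\ge\omega_b/z$ for $t\ge\tau$ if $\tau$ is large. By Duhamel's formula and the positivity of the heat kernel,
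\begin{equation}\label{duhamel}
e^{(t-\tau)\Delta}\omega_b(\cdot,\tau)+\int_\tau^te^{(t-s)\Delta}\frac{\omega_b(\cdot,s)}{r^2+s}\,ds\le\omega_b(\cdot,t).
\end{equation}
On the set of continuous $S$ with $\|S\|:=\sup|S|/\omega_a\le2K$, define
$$
\TT[S]=e^{(t-\tau)\Delta}\Big(\chi\Theta_0+\int_\tau^\infty N(S)\,ds\Big)-\int_\tau^te^{(t-s)\Delta}N(S)\,ds .
$$
By \eqref{duhamel} with $b=a$, we have $\|\TT[0]\|\le K$. On this set $|N(S_1)-N(S_2)|\le C_K\omega_a^2\|S_1-S_2\|$, with $C_K$ depending only on $K$. Hence \eqref{weights} and \eqref{duhamel} with $b=2a$ give
\begin{equation}\label{contraction}
|\TT[S_1]-\TT[S_2]|\le C_K\,\omega_{2a}\|S_1-S_2\|\le C_K(\log\tau)^{-a}\omega_a\|S_1-S_2\| .
\end{equation}
For $\tau$ large, $\TT$ is therefore a contraction of the set into itself. Its fixed point $S$ solves \eqref{outer} and has $S_*=\chi\Theta_0$. The last estimate is \eqref{contraction} with $S_1=S$ and $S_2=0$.
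\end{proof}

\section{The inner problem and the scaling parameter}\label{innersec}

We now attach an instanton to an arbitrary small solution of \eqref{outer}. In this section all implicit constants are absolute.

\begin{proposition}\label{prop-inner}
There is $T_0$ with the following property. Let $T\ge T_0$, and let $S$ be a smooth solution of \eqref{outer} for $t\ge T/2$ with
\begin{equation}\label{small}
|S|\le\tfrac1{100}(r^2+t)^{-1}.
\end{equation}
Then \eqref{YM} has a smooth solution $u$ for $t\ge T$ with $u(\cdot,T)=U_1+S(\cdot,T)$. The relation
\begin{equation}\label{def-la}
2\la^{-2}(t)=u(0,t)-S(0,t)
\end{equation}
defines a smooth function $\la>0$, and for some constant $c$,
\begin{equation}\label{inner-result}
\|u-U_\la-S\|_{L^\infty}\lesssim t^{-7/6},\qquad \log\la(t)=-6\int_T^tS(0,s)\,ds+c+O(t^{-1/6}).
\end{equation}
\end{proposition}

\begin{proof}
Write $\sigma(t)=S(0,t)$ and $\QQ=\{t\ge T,\ r\le t^{1/3}\}$. For fixed $t\ge T$, the function $(x,s)\mapsto tS(\sqrt t\,x,ts)$ solves \eqref{outer} for $s\ge\frac12$ and is bounded by $1$. Interior regularity thus gives
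\begin{equation}\label{S-der}
|\dot\sigma|+\frac{|S_r|}r\lesssim t^{-2},\qquad |S-\sigma|\lesssim r^2t^{-2}\le t^{-4/3}\qquad\mbox{in }\QQ .
\end{equation}

\noindent{\bf Step 1: barriers.} Let $\mu_\pm=(t/T)^{\pm1/12}$. For $\mu^2\le t$, \eqref{small} gives $|6S+3(r^2+\mu^2)S^2|<\frac1{12t}$. By \eqref{id-barrier}, $U_{\mu_+}+S$ is a subsolution of \eqref{YM} and $U_{\mu_-}+S$ is a supersolution. Both equal $U_1+S$ at time $T$.

The map $G$ is Lipschitz on bounded sets for the norm $\sup(1+r^2)|u|$. So $u$ exists locally in time, and continues as long as this norm stays bounded. On such sets $G_u=12u-6r^2u^2$ is bounded, so the comparison principle applies. Hence $u$ is global and
\begin{equation}\label{trap}
U_{\mu_+}+S\le u\le U_{\mu_-}+S .
\end{equation}
At $r=0$ this shows that $\la$ is well defined and $\mu_-\le\la\le\mu_+\le t^{1/12}$. Together with \eqref{small} it also gives
\begin{equation}\label{u-bounds}
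u>0,\quad r^2u\le2.01\quad\mbox{everywhere},\qquad U_\la\ge t^{-2/3},\quad u\ge\tfrac12t^{-2/3}\quad\mbox{in }\QQ,
\end{equation}
and, for every $\nu\in[\mu_-,\mu_+]$,
\begin{equation}\label{far}
|u-U_\nu-S|\le U_{\mu_-}-U_{\mu_+}\le2t^{1/6}r^{-4}.
\end{equation}
Taking $\nu=\la$ proves the first estimate in \eqref{inner-result} for $r\ge t^{1/3}$.

\medskip\noindent{\bf Step 2: $H$ on the boundary of $\QQ$.} Let $\Gamma$ be the part of $\QQ$ where $t=T$ or $r=t^{1/3}$. We show that there is an absolute constant $M\ge1$ with
\begin{equation}\label{boundary}
|H-2\sigma|<Mt^{-7/6}\quad\mbox{on }\Gamma .
\end{equation}
The function $\zeta=u-U_1-S$ vanishes at $t=T$, and $|\zeta|\le2t^{1/6}r^{-4}$ by \eqref{far}. Both $u$ and $U_1+S$ lie in $[0,3r^{-2}]$, where $|G_u|\lesssim r^{-2}$. So \eqref{id-barrier} with $\mu=1$ gives
$$
|\zeta_t-\Delta\zeta|\le|G(u)-G(U_1+S)|+U_1^2\,\big|6S+3(r^2+1)S^2\big|\lesssim t^{1/6}r^{-6}.
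$$
Extend $\zeta$ by zero to $t<T$ and apply \eqref{gradient} with $\rho=r/2$. This yields $|\zeta_r|\lesssim t^{1/6}r^{-5}$.

Now let $\phi=u-U_1-\sigma=\zeta+S-\sigma$. By the bounds on $\zeta$ and \eqref{S-der}, on both parts of $\Gamma$ we have $|\phi|\lesssim t^{-7/6}$ and $|\phi_r|/r\lesssim t^{-11/6}$. By \eqref{u-bounds}, $u+U_1-\sigma=2u-2\sigma-\phi=O(u)$ there. Dividing \eqref{id-ode}, with $\nu=1$, by $u\ge\frac12t^{-2/3}$ proves \eqref{boundary}.

\medskip\noindent{\bf Step 3: $H$ inside $\QQ$.} We claim that
\begin{equation}\label{interior}
|H-2\sigma|<W:=Mt^{-7/6}\big(2-r^2t^{-2/3}\big)\quad\mbox{in }\QQ .
\end{equation}
This holds on $\Gamma$ by \eqref{boundary}. If it fails, there is a first time $t>T$ at which $\pm(H-2\sigma)=W$ for some $r<t^{1/3}$ and one choice of sign. At that point
$$
\pm(H_t-2\dot\sigma)\ge W_t\ge-\tfrac73Mt^{-13/6},\qquad \pm H_{rr}\le-2Mt^{-11/6},\qquad \pm\frac{H_r}r\le-2Mt^{-11/6}.
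$$
If $T_0$ is large, then also $|H|\le2|\sigma|+W\le t^{-1}$ there. By \eqref{u-bounds}, we then have $7+2r^2H-2r^2u\ge2$ and $2|1-r^2u|H^2\le3t^{-2}$. Now \eqref{id-H} and \eqref{S-der} give
$$
-\tfrac73Mt^{-13/6}\le\pm(H_t-2\dot\sigma)\le-6Mt^{-11/6}+O(t^{-2}),
$$
which is false if $T_0$ is large. This proves \eqref{interior}.

\medskip\noindent{\bf Step 4: the profile and the scale.} Fix $t\ge T$, and now let $\phi=u-U_\la-\sigma$. Then $\phi(0)=0$ by \eqref{def-la}, and \eqref{id-ode} reads
$$
\phi_r=r(B-A\phi),\qquad A=u+U_\la-\sigma,\qquad B=u(H-2\sigma)+\sigma^2 .
$$
For $r\le t^{1/3}$, \eqref{u-bounds} and \eqref{interior} give $A\ge u>0$ and $|B|\lesssim t^{-7/6}A$. Therefore
$$
|\phi(r)|\lesssim t^{-7/6}\int_0^r\rho A(\rho)\exp\Big(-\int_\rho^r\xi A(\xi)\,d\xi\Big)d\rho\le t^{-7/6}.
$$
Since $u-U_\la-S=\phi-(S-\sigma)$, this and \eqref{S-der} complete the first estimate in \eqref{inner-result}.

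Finally, \eqref{id-log} at $r=0$ and \eqref{interior} give
$$
\frac d{dt}\log u(0,t)=6H(0,t)=12\sigma+O(t^{-7/6}).
$$
By \eqref{def-la}, $u(0,t)=2\la^{-2}(1+\frac12\la^2\sigma)$, and $|\la^2\sigma|\le t^{-5/6}$. Integrating in time proves the second estimate.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{final}

Fix $\tau$ and $S$ as in Proposition \ref{prop-outer}. Since $|S|\le2K\omega_a$, we can fix $T\ge\max\{T_0,4\tau\}$ so that \eqref{small} holds for $t\ge T/2$. Let $\tilde u$ and $\tilde\la$ be given by Proposition \ref{prop-inner}. Combining \eqref{inner-result} with Propositions \ref{prop-outer} and \ref{prop-law}, we obtain, for some constant $c'$,
\begin{gather*}
\big\|\tilde u-U_{\tilde\la}-e^{(t-\tau)\Delta}(\chi\Theta_0)\big\|_{L^\infty}\lesssim t^{-1}(\log t)^{-2a},\\
\log\tilde\la(t)=-\frac32\int_0^{\sqrt t}r\chi\Theta_0\,dr+c'+O\big((\log t)^{-a}\big).
\end{gather*}
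It remains to translate time. For $t\ge t_0$ set $u(r,t)=\tilde u(r,t+T-t_0)$ and $\la(t)=\tilde\la(t+T-t_0)$. With $h=T-\tau$,
$$
e^{(t-t_0+h)\Delta}(\chi\Theta_0)-\Theta(\cdot,t)=e^{(t-t_0+h)\Delta}\big((\chi-1)\Theta_0\big)+\int_0^h\Delta e^{(t-t_0+s)\Delta}\Theta_0\,ds .
$$
Since $(\chi-1)\Theta_0\in L^1(\R^6)$ and $\Theta_0\in L^4(\R^6)$, the two terms on the right are $O(t^{-3})$ and $O(t^{-7/4})$ in $L^\infty$. This proves \eqref{form}. Moreover,
$$
\int_0^{\sqrt{t+T-t_0}}r\chi\Theta_0\,dr-\int_{\sqrt{t_0}}^{\sqrt t}r\Theta_0\,dr=\mbox{const}+O(t^{-1}).
$$
So the function $C(t_0,t)$ defined by \eqref{law} equals $C_\infty+O((\log t)^{-a})$. It is smooth on $[t_0,\infty)$ because $\la$ is smooth and positive, and hence it is bounded. \qed

\begin{remark}\label{necessary}
We explain why the initial value was corrected in Section \ref{outersec}. Let $\Theta_0=r^{-2}(\log r)^{-a}$ for $r\ge2$, and omit the term $\int_\tau^\infty N(S)\,ds$ from $\TT$. The same contraction gives a solution $S=e^{(t-\tau)\Delta}(\chi\Theta_0)+O(\omega_{2a})$ of \eqref{outer}. For $\tau\le t\le r^2$, the heat kernel centered at $x$ puts a fixed fraction of its mass in $B_{r/2}(x)$. Hence $S\sim r^{-2}(\log r)^{-a}$ in this range when $r$ is large.

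Choose $T$ as above. Then $S(\cdot,T)$ is itself an admissible tail, and $N(S)\ge5S^2$ for $t\ge T$ by \eqref{small}. Apply Proposition \ref{prop-inner}, and Proposition \ref{prop-law} with $T$ in place of $\tau$. The solution starting exactly from $U_1+S(\cdot,T)$ then satisfies
$$
\log\la(t)+\frac32\int_0^{\sqrt t}rS(r,T)\,dr=\frac32\int_0^{\sqrt t}\!\!\int_T^\infty rN(S)\,ds\,dr+O(1),
$$
and $\int_T^\infty N(S)\,ds\sim r^{-2}(\log r)^{-2a}$ for large $r$. The right side is therefore bounded if $a>\frac12$, and tends to $+\infty$ if $a\le\frac12$. No other choice of scale removes this divergence, since \eqref{form} at $r=0$ determines $\la$ up to a factor $1+o(1)$.
\end{remark}

\end{document}
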